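\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Crosscap numbers of arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the crosscap number of every arborescent knot.
It is obtained by minimizing a sum of distances in the Farey graph over labelings of a tree by patterns from a short list, and it can be computed in polynomial time.
For Montesinos knots the answer reduces to a table with eight rows, and for pretzel knots to a closed formula which allows parameters equal to $\pm1$.
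As an application, we show that the crosscap number is not invariant under mutation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{spanning surface} for a knot $K$ in $S^3$ is a compact connected surface in $S^3$ with boundary $K$.
The orientable ones give rise to the genus $g(K)$, and the non-orientable ones to the following invariant.

\begin{definition}[Clark \cite{Cl}]
The \emph{crosscap number} $\gamma(K)$ of a non-trivial knot $K$ is the least first Betti number of a non-orientable spanning surface for $K$. The unknot has crosscap number $0$.
\end{definition}

Let $b(K)=\min\{2g(K),\gamma(K)\}$ be the least first Betti number of any spanning surface.
Since a half-twisted band can always be added, $\gamma(K)$ is $b(K)$ or $b(K)+1$.

Crosscap numbers were determined for torus knots by Teragaito \cite{Te} and for two-bridge knots by Hirasawa and Teragaito \cite{HT}.
Murakami and Yasuhara \cite{MY} treated connected sums.
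Ichihara and Mizushima \cite{IM} showed that a pretzel knot $P(p_1,\ldots,p_N)$ with $N\ge2$ and all $|p_i|\ge2$ has crosscap number $N-1$ if some $p_i$ is even, and $N$ otherwise.
Adams and Kindred \cite{AK} settled the alternating case by means of state surfaces; see also \cite{KL,IT,Ki,CKLSV}.
Mizuma and Tsutsumi \cite{MT} showed that the Kinoshita--Terasaka and Conway knots both have crosscap number four, and McConkey \cite{Mc} gave bounds for certain Conway sums.
For arbitrary knots there are algorithms based on normal surfaces \cite{BO,JRST}, for which no polynomial bound is known.
To our knowledge, no formula was available even for general Montesinos knots.

In this paper we treat all arborescent knots, the class whose genera were studied by Gabai \cite{Ga}.
Such a knot is cut by Conway spheres into rational tangles, called leaves, and blocks with three boundary spheres, arranged in a tree.
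A \emph{labeling} $\lambda$ assigns to each block $V$ a pattern of width $w_V\le6$ from Table~\ref{Tab:Patterns}.
It gives each edge $E$ of the tree a weight $h_E$, which is a Farey distance or one of $0,-1,-2$, and it determines an explicit spanning surface $F_\lambda$.
We put $\eps(\lambda)=1$ if $F_\lambda$ is orientable, and $\eps(\lambda)=0$ otherwise.
Precise definitions are in Section~\ref{Sec:Prelim}.

\begin{theorem}\label{Thm:Main}
\textup{(1)} If a non-trivial knot $K$ has a reduced trivalent presentation with $n$ leaves, then
\[
\gamma(K)=\min_\lambda\Bigl(1-n+\sum_V w_V+\sum_E h_E+\eps(\lambda)\Bigr),
\]
where $\lambda$ runs over the labelings. Omitting $\eps(\lambda)$ gives $b(K)$.

\textup{(2)} The crosscap number of any arborescent knot can be computed from an arborescent diagram in time polynomial in the number of crossings.
\end{theorem}

The arborescent knots not covered by (1) are two-bridge knots and connected sums; see Remark~\ref{Rem:Reduce}.

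For a Montesinos knot $K=M(\rho_1,\ldots,\rho_N)$, with $N\ge3$ and $\rho_i\in\Q\setminus\Z$, we can be more explicit.
Let $d$ be the distance in the Farey graph.
A \emph{core} is either $(\infty,\ldots,\infty)$ or a tuple $r=(r_1,\ldots,r_N)$ of rational numbers with sum zero whose residues modulo $1$ appear in Table~\ref{Tab:Cores}, up to order and a common sign.
At an underlined entry we require $r_i=\rho_i$.
Orient $K$, and let $\theta_j=\pm1$ be the direction of the upper strand between the $j$-th and $(j+1)$-th tangles.
A slope is \emph{bad} for a tangle if an arc of that slope joins its two incoming ends.
Put $\eps(r)=1$ if the condition in the table holds and, for every $i$, no geodesic from $\rho_i$ to $r_i$ contains a bad slope. Otherwise put $\eps(r)=0$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$N$ & $r$ modulo $1$ & $\kappa(r)$ & condition\\ \hline
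any & $(\infty,\ldots,\infty)$ & $1-N$ & always holds\\
any & $(0,\ldots,0)$ & $-1$ & always holds\\
even & $(\frac12,\ldots,\frac12)$ & $N-3$ & $\theta_{j+2}=(-1)^{r_{j+1}+r_{j+2}}\theta_j$ for all $j$\\
$4$ & $(\frac13,\frac13,\frac23,\frac23)$ & $3$ & the residues of $r_1,\ldots,r_4$ alternate\\
$3$ & $(\frac13,\frac13,\frac13)$ & $1$ & never holds\\
$3$ & $(\underline{\frac12},\frac14,\frac14)$ & $1$ & never holds\\
$3$ & $(\frac15,\frac25,\frac25)$ & $3$ & never holds\\
$3$ & $(\underline{\frac12},\underline{\frac13},\frac16)$ & $1$ & never holds
\end{tabular}
\medskip
\caption{Cores for Montesinos knots.}\label{Tab:Cores}
\end{table}

\begin{theorem}\label{Thm:Montesinos}
For a Montesinos knot $K$ as above,
\[
\gamma(K)=\min_r\Bigl(\kappa(r)+\sum_{i=1}^N d(\rho_i,r_i)+\eps(r)\Bigr),
\]
where $r$ runs over the cores. Omitting $\eps(r)$ gives $b(K)$.
\end{theorem}

Write a pretzel knot as $P(p_1,\ldots,p_N;e)$, where $|p_i|\ge2$ and $e$ is the sum of the parameters equal to $\pm1$.
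If $N\le2$, it is a two-bridge knot.
Since $\frac12+e=-\frac12+(e+1)$, we may assume that $ep_i\ge0$ whenever $p_i=\pm2$.
The case $e=0$ of the next statement is the theorem of \cite{IM}.

\begin{corollary}\label{Cor:Pretzel}
Let $K=P(p_1,\ldots,p_N;e)$ be a knot, normalized as above, with $N\ge3$.
\begin{itemize}
\item[(a)] If some $p_i$ is even, then $\gamma(K)=N-1+\min\{|e|,2\}$, except that $P(3,3,4;-1)$ and its mirror image have crosscap number $2$.
\item[(b)] If all $p_i$ are odd, then $\gamma(K)=N$ when $e=0$, and also when $|e|=1$ and some $p_i$ equals $-3e$. Otherwise $\gamma(K)=N+1$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{Cor:Mutation}
The mutant knots $M(\frac4{11},\frac13,-\frac13,-\frac13)$ and $M(\frac4{11},-\frac13,\frac13,-\frac13)$ have crosscap numbers $4$ and $5$, respectively.
\end{corollary}

Our description of surfaces by saddles and by curves on the pages of a block comes from Hatcher and Thurston \cite{HTh} and Hatcher and Oertel \cite{HO}.
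The proof in \cite{IM} passes from a spanning surface to an essential surface, possibly with many sheets, and estimates all the candidates of \cite{HO}.
We work with spanning surfaces throughout, and compare each pattern with a narrower one.
The cases of a tie need care, because there the comparison must keep the surface non-orientable.
Our two kinds of patterns are analogous to the pseudo-vertical and pseudo-horizontal surfaces in Seifert manifolds of Frohman \cite{Fr} and Du \cite{Du}.
The punctured Klein bottles among our surfaces are related to the toroidal surgeries classified by Wu \cite{Wu}.

Section~\ref{Sec:Prelim} fixes the terminology and constructs the surfaces $F_\lambda$.
The two formulas are proved in Section~\ref{Sec:Proof}, and the algorithm and the corollaries in Section~\ref{Sec:Consequences}.

\section{Preliminary}\label{Sec:Prelim}

\subsection{Definitions}

Let $S$ be a sphere meeting $K$ transversally in four points, called punctures.
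Once coordinates are chosen, a pair of disjoint arcs joining the punctures in pairs is determined up to isotopy by a slope $r\in\Q\cup\{\infty\}$.
A circle disjoint from these arcs either is \emph{trivial}, that is, bounds a disk without punctures, or separates the arcs.
We write $C(r,k)$ for the two arcs of slope $r$ together with $k$ separating circles.

In the Farey graph, $p/q$ and $p'/q'$ are adjacent when $|pq'-p'q|=1$.
Each edge separates the graph: a path between the two open intervals cut off by the edge contains one of its ends.
A slope with denominator $q\ge2$ lies between two adjacent slopes, its \emph{parents}, which are adjacent to it and whose denominators sum to $q$.

Reducing $p$ and $q$ modulo $2$ divides the slopes into three \emph{parity classes}, which correspond to the three pairings of the punctures.
Adjacent slopes lie in different classes.
We fix an orientation of $K$. On each sphere exactly one class is then bad, and we call the other two \emph{good}.
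A spanning surface which meets $S$ in arcs of bad slope is non-orientable.

A \emph{block} of valence $N\ge3$ is a thin regular neighborhood $V$ of $D_1\cup\cdots\cup D_N$.
Here the \emph{pages} $D_j$ are disks with disjoint interiors and a common boundary, the \emph{axis}, and each page meets $K$ in two points.
The boundary of $V$ consists of spheres $S_j$ parallel to $D_{j-1}\cup D_j$, with indices modulo $N$.
We use the usual coordinates on these spheres: the axis has slope $\infty$, and filling in rational tangles of slopes $\rho_j$ gives $M(\rho_1,\ldots,\rho_N)$.

A \emph{presentation} of $K$ is a non-empty family of disjoint blocks such that each complementary piece is either a rational tangle or a product of a four-punctured sphere with an interval.
These pieces are the \emph{edges}; we call them \emph{leaves} and \emph{inner edges}, respectively.
The presentation is \emph{reduced} if the slope of each leaf, in the coordinates of the adjacent block, lies in $\Q\setminus\Z$.
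It is \emph{trivalent} if every block has valence three.
We only use presentations which are trivalent or have a single block.

Since $K$ is a knot, at most one leaf at a block has even denominator.
Also, the leaf slopes of a presentation with a single block do not sum to zero, because the determinant of a knot is non-zero.

An \emph{arborescent diagram} is built from single crossings by tangle sums and rotations, followed by a closure.
It gives a trivalent presentation with a block for each sum and a leaf for each crossing.

\subsection{Surfaces in blocks and edges}

A \emph{pattern} in a block is a system of curves in the pages of one of the following two kinds; compare \cite[Section~1]{HO}.
We identify it with the surface in the block obtained by thickening it transversally to the pages.

A \emph{vertical} pattern misses the axis, and has \emph{width} $w=0$.
The page $D_j$ contains an arc joining its punctures and $z_j\ge0$ circles around that arc.
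The boundary on $S_j$ is $C(\infty,z_{j-1}+z_j)$.

A \emph{horizontal} pattern of width $w\ge1$ meets the axis in $2w$ points, numbered cyclically by $\Z/2w$.
Each page $D_j$ has a twisting parameter $\tau_j\in\Z$.
Its upper and lower punctures are joined to $\tau_j$ and $\tau_j+w$, and $\tau_j+x$ is joined to $\tau_j-x$ for $0<x<w$.
The boundary on $S_j$ is $C(r_j,k_j)$, where
\[
r_j=(\tau_j-\tau_{j-1})/w,\qquad k_j=w/q_j-1,
\]
and $q_j$ is the denominator of $r_j$.
Thus a horizontal pattern is specified by $w$ and by slopes $r_j\in\frac1w\Z$ with sum zero.
Counting vertices and edges shows that a pattern of either kind has Euler characteristic $N-(N-2)w$.

In $S\times[0,1]$ we use four \emph{moves}. Each is a product apart from one band or annulus, and may also be turned upside down.
\begin{itemize}
\item A \emph{saddle} has a band joining the two arcs of $C(r,0)$. It leads to $C(r',0)$ with $r'$ adjacent to $r$, and every such $r'$ occurs.
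\item An \emph{absorption} has a band joining an arc to the neighboring circle. It leads from $C(r,k)$ to $C(r,k-1)$.
\item A \emph{fold} joins two neighboring circles by a boundary-parallel annulus. It leads from $C(r,k)$ to $C(r,k-2)$.
\item A \emph{crosscap} has a band joining the two sides of one arc. It leaves $C(r,k)$ unchanged.
\end{itemize}
The \emph{cost} of a stack of moves is $2-\chi$. It is additive; a fold costs $0$ and the other moves cost $1$.

A saddle is a disk bounded by the arcs of slopes $r$ and $r'$ and the four strands of $K$.
So the choice of band, for given $r$ and $r'$, does not affect the homeomorphism type of a surface containing it.
A saddle can be oriented compatibly with $K$ exactly when $r$ and $r'$ are good.

\subsection{Supplements to the main theorem}

Choose a pattern in each block.
An inner edge then has a curve system at each end, and a leaf of slope $\rho$ has one on its boundary.
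The choice $\lambda$ is \emph{matched} if every edge $E$ is of one of the following kinds.
In each case we define the weight $h_E$ and a surface in $E$.
\begin{enumerate}
\item An inner edge with ends $C(r,0)$ and $C(r',0)$, written in common coordinates. Put $h_E=d(r,r')$, and take saddles along a geodesic.
\item An inner edge with the same system $C(r,k)$, $k>0$, at both ends. Put $h_E=0$, and take the product.
\item A leaf with boundary $C(r,0)$. Put $h_E=d(\rho,r)$, and take the two disks between the strands and $C(\rho,0)$, followed by saddles along a geodesic.
\item A leaf with boundary $C(\rho,k)$, $k>0$. Put $h_E=-k$, and take the same two disks and $k$ disks separating them.
\end{enumerate}
We use a geodesic containing a bad slope whenever there is one.
The union of these surfaces and the patterns is $F_\lambda$.

\begin{definition}
A \emph{labeling} of a reduced trivalent presentation is a matched choice of patterns from Table~\ref{Tab:Patterns}, whose rows are understood up to order and a common sign of the slopes.
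\end{definition}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$w$ & $(r_1,r_2,r_3)$ modulo $1$ & $(k_1,k_2,k_3)$\\ \hline
$0$ & $(\infty,\infty,\infty)$ & all $k_j\le2$\\
$1$ & $(0,0,0)$ & $(0,0,0)$\\
$2$ & $(0,0,0)$ & $(1,1,1)$\\
$2$ & $(\frac12,\frac12,0)$ & $(0,0,1)$\\
$3$ & $(\frac13,\frac13,\frac13)$ & $(0,0,0)$\\
$3$ & $(\frac13,\frac23,0)$ & $(0,0,2)$\\
$4$ & $(\frac12,\frac14,\frac14)$ & $(1,0,0)$\\
$5$ & $(\frac15,\frac25,\frac25)$ & $(0,0,0)$\\
$6$ & $(\frac12,\frac13,\frac16)$ & $(2,1,0)$
\end{tabular}
\medskip
\caption{Patterns allowed in a labeling. For $w\ge1$, the slopes sum to zero.}\label{Tab:Patterns}
\end{table}

A core $r$ of a Montesinos knot also gives a matched choice, for the presentation with a single block.
Its pattern is vertical if $r=(\infty,\ldots,\infty)$, and otherwise has width $\operatorname{lcm}(q_j)$.
We write $F_r$ for the resulting surface.

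\begin{lemma}\label{Lem:Surface}
Let $\lambda$ be a core, or a matched choice for a reduced trivalent presentation whose horizontal patterns are in Table~\textup{\ref{Tab:Patterns}}.
Then $F_\lambda$ is connected, and
\begin{equation}\label{Eq:Betti}
\beta_1(F_\lambda)=1-n+\sum_V(N_V-2)w_V+\sum_Eh_E,
\end{equation}
where $n$ is the number of leaves and $N_V$ is the valence of $V$.
If $F_\lambda$ is cut along a level sphere $S$ of an inner edge, every component meets $K$.
\end{lemma}

\begin{proof}
The components of a horizontal pattern correspond to the orbits on $\Z/2w$ of the reflections $x\mapsto2\tau_j-x$.
If $w=\operatorname{lcm}(q_j)$, products of these reflections give all even translations, so the orbits are the even and the odd points.
Each orbit contains some $\tau_j$ or $\tau_j+w$, so each component meets $K$.

Hence the only components of our patterns which miss $K$ are the annuli of a vertical pattern and a pair of pants in the pattern with $w=2$ and integer slopes.
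Each has boundary on at least two spheres, with slopes in $\Z\cup\{\infty\}$, so these spheres face inner edges of kind (2).
A component of $F_\lambda$, or of the cut surface, which missed $K$ could therefore always be followed to a block farther from a given starting point in the tree. This is impossible.

The surface in an edge $E$ has Euler characteristic $2-h_E$, and each gluing along a sphere subtracts $2$.
If there are $I$ inner edges, then $\sum N_V=2I+n$. Summing gives \eqref{Eq:Betti}.
\end{proof}

For a core, \eqref{Eq:Betti} equals $\kappa(r)+\sum d(\rho_i,r_i)$, since $\kappa(r)=1-N+(N-2)w-\sum k_i$ in each row of Table~\ref{Tab:Cores}.

\begin{lemma}\label{Lem:Orient}
For a core $r$, the surface $F_r$ is orientable if and only if $\eps(r)=1$.
\end{lemma}

\begin{proof}
We may assume that all slopes on the geodesics are good.
Then $F_r$ is orientable exactly when the pattern can be oriented compatibly with $K$.
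This is automatic for $w\le1$.

An orientation of a horizontal pattern is given by its intersection signs with the axis, that is, by a function $\sigma\colon\Z/2w\to\{\pm1\}$ with
\[
\sigma(\tau_j+x)=-\sigma(\tau_j-x)\qquad(0<x<w).
\]
It is compatible with $K$ when $\sigma(\tau_j)$ and $\sigma(\tau_j+w)$ are the directions of the upper and lower strands through $D_j$.

Suppose that three parameters $\tau,\tau',\tau''$ are distinct modulo $w$.
Then the points $\tau-\tau'+\tau''$, $-\tau+\tau'+\tau''$ and $\tau+\tau'-\tau''$ are joined by a cycle of three arcs, so $\sigma$ does not exist.
This covers the last four rows of Table~\ref{Tab:Cores}, and the fourth row when the residues do not alternate.

If they alternate, we may assume that the $\tau_j$ are alternately $0$ and $1$ modulo $3$.
The equations for $\sigma$ become $\sigma(0)=\sigma(4)=-\sigma(2)$ and $\sigma(3)=\sigma(1)=-\sigma(5)$.
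The arcs on $S_j$ join the strands attached to $0$ and $4$, and those attached to $3$ and $1$.
Since $r_j$ is good, joined strands have the same direction, so a compatible $\sigma$ exists.

For $w=2$, goodness says that the two strands through each page have opposite directions.
The conditions become $\sigma(x+2)=-\sigma(x)$ and $\sigma(\tau_j)=\theta_j$.
As $\tau_{j+2}-\tau_j=2(r_{j+1}+r_{j+2})$, they are solvable exactly under the condition in the table.
\end{proof}

\begin{remark}\label{Rem:Reduce}
Consider a trivalent presentation which is not reduced.
A block together with a leaf of integer slope is a product, and can be deleted.
A leaf of slope $\infty$ exhibits the knot as a connected sum of two arborescent knots, each with fewer blocks.
So every arborescent knot is a connected sum of knots with reduced trivalent presentations and of two-bridge or trivial knots.

For two-bridge knots, $\gamma$ and $g$ are read off from continued fractions \cite{HT}.
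For connected sums, $b$ is additive, and $\gamma=b$ holds for a non-trivial sum exactly when it holds for some non-trivial summand \cite{MY}.
Indeed, surgery along a decomposing sphere turns a surface with $\beta_1=b$ into a homeomorphic boundary connected sum.
\end{remark}

\section{Proof}\label{Sec:Proof}

Write $b=b(K)$.
A spanning surface is \emph{optimal} if it has $\beta_1=b$ and is non-orientable, or if it has $\beta_1=b$ and all spanning surfaces with $\beta_1=b$ are orientable.
Our goal is the following.

\begin{proposition}\label{Prop:Main}
For a reduced trivalent presentation, $F_\lambda$ is optimal for some labeling $\lambda$.
For a reduced presentation with a single block, $F_\lambda$ is optimal for some core $\lambda$.
Moreover, $\lambda$ can be chosen so that, for each horizontal block $V$ and each edge at $V$, the two slopes of that edge are joined by a geodesic avoiding the slope $\infty$ of $V$.
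\end{proposition}

\begin{proof}[Proof of Theorem \textup{\ref{Thm:Main}(1)} and Theorem \textup{\ref{Thm:Montesinos}}]
Every $F_\lambda$ satisfies $b\le\beta_1(F_\lambda)$ and $\gamma(K)\le\beta_1(F_\lambda)+\eps(\lambda)$.
Both are equalities when $F_\lambda$ is optimal.
Now apply Proposition~\ref{Prop:Main} and Lemmas~\ref{Lem:Surface} and \ref{Lem:Orient}.
\end{proof}

The rest of this section proves Proposition~\ref{Prop:Main}. Fix a presentation as in its statement.

\subsection{Preparations}

Call a compact surface $G$ with $\partial G=K$ \emph{admissible} if it meets each block in a pattern and no sphere component of $G$ lies in an edge.
Other closed components are allowed.

\begin{lemma}\label{Lem:Spheres}
\textup{(1)} Let $S$ be a boundary sphere of a block. If a non-trivial circle of slope $r$ on $S$ bounds a disk in $S^3\setminus K$ whose interior misses $S$, then $S$ bounds a leaf of slope $r$.

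\textup{(2)} If a surface with boundary $K$ meets each block in a pattern, its sphere components miss the blocks. In particular, an admissible surface has no sphere component.
\end{lemma}

\begin{proof}
(1) In the double branched cover, a block lifts to the product of a planar surface and a circle.
A leaf lifts to a solid torus, which contains an exceptional fiber because the presentation is reduced.
So a side of $S$ which is not a leaf lifts to a union of Seifert manifolds with incompressible boundary, glued along tori.
The boundary of this union is incompressible.
In a leaf of slope $\rho$, only the slope $\rho$ compresses.

(2) Suppose that a sphere component $\Sigma$ meets a block $V$. Then it meets some $S_j$.
By (1), applied to an innermost disk of $\Sigma$, any such $S_j$ bounds a leaf whose slope is the slope $r_j$ of the pattern.
So the pattern is horizontal.
Then $\Sigma$ contains a point of the axis, and hence meets every $S_j$.
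Thus $V$ is the only block and the leaf slopes sum to zero, which is impossible.
\end{proof}

The \emph{complexity} of a surface transverse to the axes and pages is the pair
\[
(\text{number of points on the axes},\ \text{number of closed curves in the pages}),
\]
ordered lexicographically.
From now on, $F$ is an optimal surface of least complexity.

Closed surfaces in $S^3$ are orientable, and have $\chi\le0$ unless they are spheres.
Discarding closed components therefore gives the following principle.
\begin{itemize}
\item[($\star$)] Every admissible $G$ has $\chi(G)\le\chi(F)$.
If equality holds and $G$ is isotopic to a surface of smaller complexity than $F$, then $G$ is orientable and $F$ is not.
\end{itemize}
Since $\chi(F)$ is maximal, surgery of $F$ along a disk in $S^3\setminus K$ always yields a sphere and a surface homeomorphic to $F$.

\begin{lemma}\label{Lem:Normal}
The surface $F$ meets each block in a pattern. Without changing these patterns, we may assume the following.
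\begin{itemize}
\item In an inner edge, $F$ is a stack of moves.
\item In a leaf of slope $\rho$ with boundary $C(\rho,k)$, it consists of the $k+2$ standard disks.
\item In a leaf of slope $\rho$ with boundary $C(r,k)$, $r\ne\rho$, it consists of the two standard disks followed by a stack of moves starting at $C(\rho,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
A trivial circle in a page can be removed by surgery.
An outermost arc cutting off a disk without punctures from a page can be pushed across the axis.
Both operations lower the complexity, so neither is possible.
If $F$ misses the axis, the pattern is then vertical.
If $F$ meets the axis, no arc joins the two punctures of a page, and every arc with both ends on the axis separates them. So the pattern is horizontal.

In an inner edge, make the height a Morse function on $F$, and choose regular levels separating the critical points.
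Perform surgery along all trivial circles in these levels, innermost first, and discard the resulting spheres.
By Lemma~\ref{Lem:Spheres}(2), the patterns are unchanged.
Between consecutive levels we now have a product, or a band move with its trivial circles capped off. The possibilities for the band are these.
\begin{itemize}
\item A band joining a trivial circle to another curve, or splitting off a trivial circle, gives a product.
\item A band joining two distinct non-trivial curves gives a saddle, an absorption or a fold.
\item A band splitting a non-trivial circle off an arc, or splitting a trivial circle into two non-trivial ones, gives an inverted absorption or fold.
\item A band joining the two sides of an arc gives a crosscap.
\end{itemize}
So $F$ is a stack of moves there.

In a leaf with boundary $C(\rho,k)$, the part of $F$ has $k+2$ boundary components and no closed component.
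Hence it has $\chi\le k+2$, with equality only if it consists of disks.
Replacing it by the standard disks gives an admissible surface, so equality holds by ($\star$), and we make this replacement.

Finally let $r\ne\rho$.
The leaf is the union of a product and a small neighborhood of an arc joining the two strands.
We may assume that $F$ meets this neighborhood in standard disks, with boundary of slope $\rho$.
As above, $F$ is a stack of moves in the product, and this stack contains a saddle.
Just inside the innermost saddle the curve system is $C(\rho,0)$, and the previous paragraph applies to the ball inside that level.
\end{proof}

Call an admissible surface \emph{flexible} if it contains one of the following.
\begin{itemize}
\item[(F1)] An absorption of slope $r$ in an inner edge, or in a leaf of slope other than $r$.
\item[(F2)] A stack of saddles along a path such that the paths with the same ends and the same length together visit all three parity classes.
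\end{itemize}

\begin{lemma}\label{Lem:Flexible}
A flexible surface $G$ with $\chi(G)=\chi(F)$ is non-orientable, or becomes so when the band in \textup{(F1)} is moved to the other side of its arc, or the path in \textup{(F2)} is changed to a suitable one of the same length.
\end{lemma}

\begin{proof}
For (F2), use a path through a bad slope.

For (F1), let $\xi$ be the absorbed circle.
The component of the move containing $\xi$ is a rectangle with a hole, and the two positions of the band induce opposite orientations on $\xi$.
So, abstractly, moving the band amounts to cutting along $\xi$ and regluing by a reflection.
If $\xi$ does not separate its component of $G$, one of the two surfaces is therefore non-orientable.

Otherwise $\xi$ cuts off a subsurface $Y$ disjoint from $K$.
By Lemma~\ref{Lem:Spheres}(1), applied to an innermost disk, $Y$ is not a disk. Thus $\chi(Y)\le0$.
Delete $Y$, replace the rectangle with a hole by a product strip, and discard closed components.
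This gives a spanning surface with Euler characteristic at least $\chi(F)+1$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Push}
Let $G$ be admissible. Suppose that the move next to a boundary sphere of a block $V$ is one of the following.
\begin{enumerate}
\item A band whose core is parallel to a segment of the axis between consecutive points of $G$.
\item A band whose core is parallel to an arc in a page, joining the arc of a vertical pattern to the innermost circle of that page.
\item A fold joining two boundary circles of the pattern, where $V$ is horizontal or trivalent.
\end{enumerate}
Then an isotopy lowers the complexity of $G$.
\end{lemma}

\begin{proof}
In (1), and in (3) for a horizontal pattern, there is a bigon between $G$ and the axis. Pushing across it removes two points.
In (2), pushing the band through the page removes a circle.
In (3) for a vertical pattern, the fold is parallel to an annulus which either lies in a page or contains the axis.
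Pushing across that annulus removes two circles. In the second case it also creates one circle, in the third page.
\end{proof}

\subsection{The edges}

\begin{lemma}\label{Lem:Edges}
The patterns of $F$ form a matched choice $\lambda$, and we may assume that $F=F_\lambda$ up to the choice of geodesics.
A geodesic used by $F$ next to a horizontal block avoids the slope $\infty$ of that block.
\end{lemma}

\begin{proof}
Consider a stack of moves from Lemma~\ref{Lem:Normal}, with ends $C(r,k)$ and $C(r',k')$.
In a leaf, let $(r',k')=(\rho,0)$ and $r\ne\rho$.
Only saddles change the slope, and they require a level without circles.
Only absorptions change the parity of the number of circles.
So the least cost of a stack with these ends is
\[
\begin{cases}
d(r,r')+(k\bmod2)+(k'\bmod2)&\text{if }r\ne r',\\
(k-k')\bmod2&\text{if }r=r'.
\end{cases}
\]
By ($\star$), the stack of $F$ has this cost.

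Suppose that a parity term is non-zero.
After exchanging the ends of an inner edge if necessary, there is a cheapest stack which begins with an absorption at the end $C(r,k)$.
Substitute it into $F$.
If the adjacent pattern is horizontal, a segment of the axis runs from an arc to the neighboring circle on each side of that arc.
If it is vertical, one of the two adjacent pages contains a circle.
So we can choose the band as in Lemma~\ref{Lem:Push}(1) or (2), on either side of its arc.
By Lemma~\ref{Lem:Flexible}, one choice is non-orientable. This contradicts ($\star$).

Hence every stack consists of folds and of saddles along a geodesic.
Its components which miss $K$ are annuli, and they form the product of a circle with a planar system of arcs.
Suppose that one annulus has both boundary circles at the same end.
Then an innermost such annulus is a fold next to a block.
Lemma~\ref{Lem:Push}(3) contradicts the choice of $F$, unless the presentation has a single block and its pattern is vertical.
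In that case all circles on the spheres $S_j$ are paired by annuli in the leaves, so $F$ has a closed component, which is absurd.
Thus either $k=k'=0$ or the stack is a product. This proves the first assertion.

Suppose that a geodesic starting at a slope $r$ of a horizontal block passes through $\infty$.
The denominator of $r$ is $w$, since there are no circles.
The next slope $s$ is a parent of $r$, or is $\infty$ if $r\in\Z$, so its denominator $w'$ is less than $w$.
Draw $C(r,0)$, $C(s,0)$ and the axis as straight lines on the pillowcase.
The first system cuts the axis into $2w$ segments, and the second meets the axis $2w'$ times.
So some segment misses $C(s,0)$, and it is the core of the band of a saddle from $r$ to $s$.
Using this band does not change the homeomorphism type of $F$, and Lemma~\ref{Lem:Push}(1) gives a contradiction.
\end{proof}

\subsection{The horizontal blocks}

Let $V$ be a block of valence $N$ in which $F$ has width $w\ge2$ and boundary $C(r_i,k_i)$.
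Put $\nu_i=k_i+1=w/q_i$.
By Lemma~\ref{Lem:Edges}, if $S_i$ bounds a leaf and $k_i>0$, then $r_i$ is the slope of that leaf. In particular $q_i\ge2$ in that case.

We will build admissible surfaces $G$ which are narrower in $V$, and write $\Delta=\chi(G)-\chi(F)$.
By ($\star$) and Lemma~\ref{Lem:Flexible},
\begin{equation}\label{Eq:Tie}
\Delta\le0,\quad\text{and}\quad \Delta<0\text{ if $G$ is flexible.}
\end{equation}

\subsubsection{Comparison with width one}

Choose integers $m_i$ with $x_i=r_i-m_i\in[-\frac12,\frac12]$, and put
\[
\delta=\Bigl|\sum x_i\Bigr|,\qquad \ell_i=d(x_i,0),\qquad
t_i=\begin{cases}\ell_i+k_i&\text{if $S_i$ bounds a leaf},\\ \ell_i+(k_i\bmod2)&\text{otherwise}.\end{cases}
\]
Join $r_i$ to $m_i$ by $\ell_i$ saddles.
Use $\delta$ further saddles between consecutive integers to reach integer slopes with sum zero, and put the pattern of width one with these slopes in $V$.
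In a leaf, delete the $k_i$ separating disks.
In an inner edge, close off the $k_i$ circles by folds and, if $k_i$ is odd, one absorption.
The result is admissible, and
\begin{equation}\label{Eq:Delta}
\Delta=(N-2)(w-1)-\delta-\sum t_i.
\end{equation}

We record some facts about $\ell=d(p/q,0)$ for a reduced fraction $0<p/q\le\frac12$.
Since $\ell=d(q/p,\infty)$, passing repeatedly to the parent with smaller denominator gives $\ell\le1+\lfloor\log_2p\rfloor$.
For $p\in\{2,3,4\}$ we have $q\equiv\pm1\pmod p$, so $\ell=2$.

For $p=3$, the ends of a geodesic $3/q,\,1/a,\,0$ have different parity, so it visits all three classes.
For $p=2$ there are two geodesics, through $1/a$ and $1/(a+1)$, where $q=2a+1$, and together they visit all three classes.
Hence $G$ is flexible in each of the following cases: some inner edge has odd $k_i$, or $G$ uses a geodesic from $x_i$ to $0$ where $|x_i|$ has numerator $2$ or $3$.

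Finally, if $\frac25\le x_i\le\frac12$, then $d(x_i,1)\le\ell_i$.
Indeed, a path from $x_i$ to $0$ contains $\frac25$ or $\frac12$, and each of these is as close to $1$ as to $0$.
When $\sum x_i>0$, we can then end at $m_i+1$ and save one of the $\delta$ extra saddles.

\subsubsection{Blocks of valence three}

\begin{lemma}\label{Lem:Three}
If $N=3$, the pattern in $V$ appears in Table~\textup{\ref{Tab:Patterns}}.
\end{lemma}

\begin{proof}
Put $w'=\operatorname{lcm}(q_1,q_2,q_3)$.

\emph{Suppose first that $w>w'$.} Then all $k_i$ are positive.
If $w'=1$, all three edges are inner.
For $w\ge3$, the pattern of width $w-2$ with the same slopes, together with three folds, gives $\Delta=2$.
So $w=2$, and the pattern is listed.

If $w'\ge2$, use the pattern of width $w-w'$ with the same slopes. It has $\nu_i'=w'/q_i$ fewer circles on $S_i$.
Delete $\nu_i'$ disks from each leaf, and use folds and at most one absorption in each inner edge. Then
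\[
\Delta=w'-\sum_{\text{leaves}}\nu_i'-J,
\]
where $J$ is the number of inner edges with $\nu_i'$ odd.
If $w'=2$, the slopes are $(\frac12,\frac12,0)$ modulo $1$, and the first two edges are not both leaves. So $\Delta=0$ and $J\ge1$, contrary to \eqref{Eq:Tie}.

If $w'\ge3$, let $f$ be the number of leaves at $V$. We have $f\le2$, since three leaf slopes cannot sum to zero.
The integer $w'(1-\sum_{\text{leaves}}1/q_i)$ is at least $3-f$; for $f=2$ this uses that the two denominators are not both $2$.
So $\Delta\ge3-f-J\ge0$, and $\Delta=0$ forces $J\ge1$. This again contradicts \eqref{Eq:Tie}.

\emph{Now suppose that $w=w'$.} If $w=2$, the pattern is listed, so let $w\ge3$.
At most one $|x_i|$ equals $\frac12$. If one does, choose its sign so that $\delta=0$.
In any case $\delta\le1$.
Write $|x_i|=p_i/q_i$ and $a_i=w|x_i|=\nu_ip_i$, ordered so that $a_1\ge a_2\ge a_3$.
Note that $\gcd(w,a_1,a_2,a_3)=1$.
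For $a_i>0$, put $s_i=a_i-t_i$. Then
\[
s_i\ge(\nu_i-1)(p_i-1)+(p_i-\ell_i),
\]
and $p_i-\ell_i$ is at least $0,0,1,2,2$ for $p_i=1,2,3,4,5$, and at least $3$ for $p_i\ge6$.
In particular $s_i\ge0$, and
\begin{itemize}
\item[(i)] if $p_i\ge2$ and $s_i=0$, then $(p_i,\nu_i)=(2,1)$;
\item[(ii)] if $p_i\ge2$ and $s_i\le1$, then $(p_i,\nu_i)$ is $(2,1)$, $(2,2)$ or $(3,1)$;
\item[(iii)] if $p_i\ge3$ and $s_i\le2$, then $\nu_i=1$ and $p_i\le5$.
\end{itemize}

\emph{Case 1: $a_3=0$.}
Here $x_2=-x_1$, $\nu_1=\nu_2=1$ and $k_3=w-1$, and the third edge is inner.
So $\Delta=w-1-2\ell_1-(k_3\bmod2)$.
For $w=3$ the pattern is listed.
For $w=4$ we have $\Delta=0$, and $G$ is flexible because $k_3$ is odd.
Let $w\ge5$. If $p_1=1$, then $\Delta>0$.
If $p_1=2$, then $w$ is odd, $\Delta\ge0$ and $G$ is flexible.
If $p_1\ge3$, then $\Delta\ge w-2p_1>0$.
Each case with $w\ge4$ contradicts \eqref{Eq:Tie}.

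\emph{Case 2: $a_3>0$ and $\delta=0$.}
Here $a_1=a_2+a_3$ and $\Delta=w-2a_1-1+\sum s_i$, so $w$ is $2a_1+1$ or $2a_1$.
If $w=2a_1+1$, then $s_1=0$ and $p_1=a_1\ge2$. By (i), $p_1=2$, so $G$ is flexible with $\Delta=0$, a contradiction.

If $w=2a_1$, then $a_2$ and $a_3$ are coprime, $\nu_2\le2$ and $\sum s_i\le1$.
If $a_2\ge3$, then (i) and (ii) give $s_2=1$ and $p_2\in\{2,3\}$, so again $G$ is flexible with $\Delta=0$.
Hence $(a_2,a_3)$ is $(1,1)$ or $(2,1)$. These are the listed patterns of widths $4$ and $6$.

\emph{Case 3: $\delta=1$.}
Up to a common sign, $0<x_i<\frac12$ and $a_1+a_2+a_3=w$.
So $\Delta=\sum s_i-2$ and $x_1\ge\frac13$.
If $x_1=\frac13$, we have the listed pattern $(\frac13,\frac13,\frac13)$.

If $\frac13<x_1<\frac25$, then $p_1\ge3$.
By (iii), $\nu_1=1$ and $x_1$ is one of $\frac38,\frac4{11},\frac5{13},\frac5{14}$.
In the first case $(a_1,a_2,a_3)=(3,3,2)$, so $\Delta\ge0$ and $G$ is flexible.
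In the other cases $a_2\in\{4,5\}$ is prime to $w$, so $s_1+s_2\ge4$. All four contradict \eqref{Eq:Tie}.

If $x_1\ge\frac25$, we save the extra saddle and obtain $\sum s_i\le1$.
By (ii), $x_1=\frac25$ with $w\in\{5,10\}$, or $x_1=\frac37$ with $w=7$.
So $(a_1,a_2,a_3)$ is one of
\[
(2,2,1),\quad(4,3,3),\quad(3,3,1),\quad(3,2,2).
\]
The first is the listed pattern of width $5$.
The second and third have $\sum s_i\ge2$.
The fourth has $\sum s_i\ge1$, and $G$ is flexible because $x_2=\frac27$, contrary to \eqref{Eq:Tie}.
\end{proof}

\subsubsection{A single block of valence at least four}

\begin{lemma}\label{Lem:Four}
If $V$ is the only block and $N\ge4$, then $(r_1,\ldots,r_N)$ is a core of width $w$ from the third or fourth row of Table~\textup{\ref{Tab:Cores}}.
\end{lemma}

\begin{proof}
Every edge is a leaf, so all $q_i\ge2$ and $t_i=\ell_i+\nu_i-1$.
If $w=2$, we have the third row.
By symmetry we may assume $\sum x_i\ge0$ when $w$ is $3$ or $5$.

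Let $w=3$. Then all $x_i=\pm\frac13$ and $\Delta=N-4-\delta$.
If $N=4$, we have the fourth row.
If $N\ge5$, then $\delta\le\lfloor N/3\rfloor\le N-4$, so $\Delta=0$ and $\delta\ge1$.
We may place exactly one extra saddle at a slope with $x_i=\frac13$.
The paths $\frac13,0,1$ and $\frac13,\frac12,1$ together visit all three parity classes, so $G$ is flexible, a contradiction.

Let $w=5$, and let $J$ of the $x_i$ be $\pm\frac25$.
Each $x_i=\frac25$ can save one extra saddle, so at most $(N-J)/5$ extra saddles are needed. Thus
\[
\Delta\ge4(N-2)-2J-\tfrac65(N-J)\ge2N-8\ge0.
\]
Equality forces $J=N=4$ and $\delta=0$, and then $G$ is flexible.

Finally let $w=4$ or $w\ge6$.
For $q_i\ge3$ we have $\ell_i\le\nu_i(q_i-2)/2$.
This follows from $\ell_i\le\lfloor\log_2q_i\rfloor$ if $q_i\ge6$, from $\ell_i=1$ if $q_i=4$, and from $\nu_i\ge2$ if $q_i$ is $3$ or $5$.
Since $|x_i|<\frac12$, it gives $t_i+|x_i|<(w-1)/2$.
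At most one index $j$ has $q_j=2$. For it $t_j=w/2$, and we choose the sign of $x_j$ so that $\delta\le\sum_{i\ne j}|x_i|-\frac12$.
In either case
\[
\delta+\sum t_i<N(w-1)/2\le(N-2)(w-1),
\]
so $\Delta>0$, a contradiction.
\end{proof}

\subsection{The vertical blocks}

It remains to bound the number of circles in vertical patterns.

\begin{lemma}\label{Lem:Circles}
For a trivalent presentation, $F$ has at most two circles in each inner edge.
\end{lemma}

\begin{proof}
Suppose that a level $S$ of an inner edge contains three consecutive circles $\xi_1,\xi_2,\xi_3$.
By Lemmas~\ref{Lem:Three} and \ref{Lem:Surface}, every component of the surface $F'$ obtained by cutting $F$ along $S$ meets $K$.
So $F'$ has at most one orientation compatible with $K$.

For $i=1,2$, let $G_i$ be obtained from $F$ by cutting along $\xi_i$ and $\xi_{i+1}$ and joining these circles by a fold on each side of $S$.
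Then $G_i$ is admissible and $\chi(G_i)=\chi(F)$.
By Lemma~\ref{Lem:Push}(3) and ($\star$), both $G_i$ are orientable and $F$ is not.

The orientations of $G_1$ and $G_2$ compatible with $K$ restrict to the same orientation of $F'$.
From $G_1$, it is coherent across every curve of $F\cap S$ other than $\xi_1$ and $\xi_2$.
From $G_2$, it is coherent across $\xi_1$.
The folds of $G_1$ show that $\xi_1$ and $\xi_2$ are oppositely oriented on each side of $S$, so it is coherent across $\xi_2$ as well.
Thus $F$ is orientable, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{Prop:Main}}]
By Lemma~\ref{Lem:Edges}, the patterns of $F$ form a matched choice $\lambda$, and a vertical pattern has no circles facing a leaf.
For a trivalent presentation, Lemmas~\ref{Lem:Three} and \ref{Lem:Circles} show that $\lambda$ is a labeling.
For a single block, Lemmas~\ref{Lem:Three} and \ref{Lem:Four} show that it is a core; the rows of Table~\ref{Tab:Patterns} with circles of integer slope cannot be matched with leaves.

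The surface $F_\lambda$ differs from $F$ only in the choice of geodesics.
It has the same Betti number, and it is non-orientable if $F$ is. So it is optimal.
The last assertion is part of Lemma~\ref{Lem:Edges}.
\end{proof}

\section{Consequences}\label{Sec:Consequences}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \textup{\ref{Thm:Main}(2)}]
Let the diagram have $c$ crossings.
The change of slope coordinates across an edge $E$ is a word $\varphi_E$ in the maps $x\mapsto x\pm1$, $x\mapsto-1/x$ and $x\mapsto-x$.
For a leaf, we start from coordinates in which its slope is $\infty$.
Let $L_E$ be the length of the word.
Each letter moves the Farey edge $\{0,\infty\}$ across at most one triangle.
So the finite images of $0$ and $\infty$ under $\varphi_E^{\pm1}$ have absolute value at most $L_E$.

The presentation read from the diagram has $O(c)$ edges and $\sum L_E=O(c)$.
This persists under the reductions of Remark~\ref{Rem:Reduce}, since deleting a leaf $E$ of integer slope $m$ trades $\varphi_E$ for $|m|\le L_E$ twists and a bounded number of other letters.
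By that remark, it suffices to treat a reduced presentation of this size.

Take $\lambda$ as in Proposition~\ref{Prop:Main}, and let $d_E$ be the distance between the two slopes of $E$.
A checkerboard surface shows that $b\le c$, and $h_E\ge d_E-2$, so \eqref{Eq:Betti} gives $\sum d_E=O(c)$.
We claim that the slope $r$ of a horizontal block $V$ at an edge $E$ satisfies
\[
|r|\le\sum_{E'}(d_{E'}+L_{E'}+6),
\]
where $E'$ runs over $E$ and the edges beyond it.

Let $y$ be the slope at the far end of $E$, and let $\varphi$ convert it to the coordinates of $V$.
A geodesic from $r$ to $\varphi(y)$ avoids $\infty$, and adjacent finite slopes differ by at most $1$. So $|r-\varphi(y)|\le d_E$.
If $E$ is a leaf, then $|\varphi(y)|\le L_E$.
If $E$ is inner and $\varphi(\infty)$ is finite, then $|\varphi(y)-\varphi(\infty)|\le6$, because $\varphi\in PGL_2(\Z)$ and $y$ has denominator at most $6$.
If $E$ is inner and $\varphi(\infty)=\infty$, then $\varphi(y)=\pm y+\varphi(0)$ and the far block is horizontal.
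In that case $-y$ is the sum of the other two slopes of the far block, and the claim follows by induction.

So we need only consider slopes of absolute value $O(c)$, which leaves $O(c^2)$ patterns in each block.
All geodesics between two such slopes lie in the strip of $O(c)$ Farey triangles joining them.
Their length, and whether one of them contains a bad slope, are found by breadth-first search.

Now root the tree at a block and work from the leaves towards the root.
A partial labeling of a non-root block $V$ and the blocks below it gives a partial surface, with at most two circles on the upper sphere of $V$.
Let $O$ be the set of orientations of these circles induced by orientations of the partial surface compatible with $K$.
It is empty if there is no such orientation, and there are boundedly many possibilities for it.
For each pattern in $V$ and each $O$, store the least partial sum of widths and weights.
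The set $O$ is determined by the pattern and the corresponding data for the two lower edges, so each table is computed from the preceding ones in polynomial time.
At the root, the same data determine $\eps(\lambda)$, and we obtain the minimum in part (1).
\end{proof}

\subsection{Pretzel knots}

For a core $r$, write $\beta=\kappa(r)+D$, where $D=\sum d(\rho_i,r_i)$.

\begin{proof}[Proof of Corollary \textup{\ref{Cor:Pretzel}}]
We apply Theorem~\ref{Thm:Montesinos} with $\rho_i=1/p_i$, absorbing $e$ by requiring $\sum r_i=-e$.
Taking the mirror image if necessary, assume $e\ge0$. If $e>0$, then no $p_i$ is $-2$.

The core $(\infty,\ldots,\infty)$ has $\beta=N+1$.
It has $\eps=0$, since the path $1/p_i,0,\infty$ visits all three classes when $p_i$ is odd.
So only cores with $\beta\le N$ remain to be considered.

For $e>0$, the distance from $1/p_i$ to $-1$ is $2$, and that to any smaller integer is at least $3$.
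So integer cores with $\beta\le N$ exist only for $e\le1$.
The least value is then $\beta=N-1+e$, attained by $(0,\ldots,0)$ for $e=0$, and by one entry $-1$ and the rest $0$ for $e=1$.
In case (a), the strands through each page are opposite, so the slope $0$ is bad for the odd tangles, and $\eps=0$.
In case (b), these are the only integer cores attaining the least value, and the bad slopes are those with even denominator.
A geodesic from $1/p_i$ to $-1$ passes through $0$, or through $-\frac12$ when $p_i=-3$.
So $\eps=0$ exactly when $e=1$ and some $p_i=-3$.
This gives the stated values, apart from the exception. We check that the other cores give nothing smaller.

A core in the third row has $D\ge N-1$.
So $\beta\le N$ forces $N=\beta=4$, with parameters $\pm2,\pm3,\pm3,\pm3$ and all $r_i=\pm\frac12$.
The normalization then gives $e\le1$, so the stated value is at most $4$.

A core in the fourth row with $\beta\le4$ has $D\le1$.
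If $r_i$ has denominator $3$ and $d(1/p_i,r_i)\le1$, then $\pm(p_i,r_i)$ is one of $(3,\frac13)$, $(4,\frac13)$, $(2,\frac13)$, $(2,\frac23)$.
The last contradicts the normalization, and the others give $e=0$.
Then we are in case (a), and the stated value is $3\le\beta$.

Let $N=3$. The row $(\frac15,\frac25,\frac25)$ has $\beta\ge5$.
The other rows have $\beta=1+D$, where $D\ge1$ because the determinant is non-zero.
For $e>0$, we have $d(1/p_i,r_i)\ge2$ if $r_i<-\frac12$, and $d(1/p_i,r_i)\ge3$ if $r_i<-1$.
So $D\le2$ implies $\sum r_i>-2$, that is, $e\le1$, and the stated value is at most $3$.

It remains to consider $D=1$. Then some $p_i$ is even, and for $e=0$ the stated value is $2$.
For $e=1$, all $r_i\ge-\frac12$ and $\sum r_i=-1$.
An underlined entry would give $r_i=\frac12$, which is impossible, so $r=(-\frac13,-\frac13,-\frac13)$.
The parameters are then $-3,-3,-4$. This is the exception, with $\beta=2$ and $\eps=0$.
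\end{proof}

\subsection{Mutation}

\begin{proof}[Proof of Corollary \textup{\ref{Cor:Mutation}}]
The two knots differ by a rotation of the sum of the second and third tangles.
All denominators are odd, so the bad slopes are those with even denominator.
The distance from $\frac4{11}$ to $\Z$ is $2$, attained only by the path $\frac4{11},\frac13,0$.

The first and third rows of Table~\ref{Tab:Cores} give $\beta\ge5$.
The second gives $\beta\ge4$, with equality only for $r=(0,0,0,0)$, which has $\eps=1$.
The fourth gives $\beta\ge4$, with equality only for $r=(\frac13,\rho_2,\rho_3,\rho_4)$.
The geodesics of this last core contain no bad slope.
Its residues do not alternate for the first knot, and they do for the second.
Hence the crosscap numbers are $4$ and $5$.
\end{proof}

\end{document}
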